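# A short proof of Hwang's theorem on Lagrangian loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang proved that every smooth surface germ in the Siegel space $\mathcal H_2$ is the period image of a Lagrangian fibration, and that a smooth curve germ is such an image exactly when it is null. We give a half-page proof. For a surface, the action coordinates are the gradient of a solution of one linear equation. For a null curve, they are given by an explicit formula. We also confirm Hwang's guess that further conditions appear in higher dimension.

## 1. Introduction

All objects are holomorphic, and base manifolds are germs. Let $\mathcal H_n$ be the space of symmetric complex $n\times n$ matrices with positive definite imaginary part. Fix a polarization type $\Delta=\operatorname{diag}(\delta_1,\dots,\delta_n)$. A map $\tau:B\to\mathcal H_n$ with $\dim B=n$ defines a family of abelian varieties
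$$X_\tau=(B\times\mathbb C^n)/(\Delta\mathbb Z^n+\tau\mathbb Z^n)\longrightarrow B .$$
A *Lagrangian structure* is a symplectic form on $X_\tau$ that vanishes on the fibres and on the zero section. A submanifold germ $(S,s)\subset\mathcal H_n$ is a *Lagrangian locus* if $X_\tau$ has a Lagrangian structure for some submersion $\tau:B\to S$.

The natural conformal structure on $\mathcal H_2$ is given by the determinant of tangent matrices. Thus a curve is *null* if all its tangent matrices have determinant zero.

**Theorem (Hwang [H, Theorem 1.3]).** *Let $(S,s)\subset\mathcal H_2$ be a submanifold germ.*

*(i) If $\dim S=2$, then $S$ is a Lagrangian locus.*

*(ii) If $\dim S=1$, then $S$ is a Lagrangian locus if and only if it is null.*

**Previous work.** The only earlier proof I know is Hwang's. It rests on the cubic condition of Donagi and Markman [DM] and on the Cauchy–Kovalevskaya theorem. For (i), he proceeds as follows.

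1. Using the orbit classification of binary cubics, he shows that sending a nondegenerate cubic to the span of its partial derivatives is a submersion onto a Grassmannian.
2. He lifts the Gauss map of $S$ in two ways, obtaining two coframes.
3. He solves a system of partial differential equations to find a closed combination of these coframes.
4. By a separate computation for each orbit, he shows that this combination again comes from a cubic. He then checks that the cubic varies holomorphically.

For (ii), he constructs another pair of coframes and solves the system again.

**What is new.** The proof in §3 uses no cubic forms, orbit classification or auxiliary coframes. Part (i) follows from one substitution, valid for every type of tangent plane, which leaves a single scalar linear equation. Part (ii) needs no existence theorem for differential equations.

The only inputs are the two standard facts stated in §2. They are the Donagi–Markman criterion and a special case of the Cauchy–Kovalevskaya theorem, so we use nothing beyond what [H] quotes. Short proofs of both are included in §4. Section 5, which is not needed for the theorem, answers a question from [H] about $n\ge3$.

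## 2. Two standard facts

**Fact A** ([DM, Theorem 2 and its proof]). *The family $X_\tau$ has a Lagrangian structure if and only if $B$ has coordinates $u_1,\dots,u_n$ such that*
$$\sum_j d\tau_{ij}\wedge du_j=0\qquad(i=1,\dots,n).\tag{1}$$

**Fact B** (a linear case of Cauchy–Kovalevskaya). *Let $P(a,b)$ and $Q(a,b)$ be holomorphic near $0\in\mathbb C^2$. Then there is a holomorphic function $h$ near $0$ with*
$$h_{aa}=P\,h_{ab}+Q\,h_{bb},\qquad h(0,b)=0,\qquad h_a(0,b)=b .$$

## 3. Proof of the theorem

Write points of $\mathcal H_2$ as $s+\begin{pmatrix}a&b\\ b&c\end{pmatrix}$. By Fact A, $S$ is a Lagrangian locus exactly when there are a submersion $B\to S$ and coordinates $x,y$ on $B$ with
$$da\wedge dx+db\wedge dy=0,\qquad db\wedge dx+dc\wedge dy=0.\tag{2}$$

**Normalization.** For $A\in \mathrm{GL}_2(\mathbb R)$, the substitution $(\tau,u)\mapsto(A\tau A^{T},(A^{T})^{-1}u)$ preserves $\mathcal H_2$, condition (1), and null curves. The matrices $vv^T$ with $v\in\mathbb R^2$ span the complex symmetric matrices, so one of them is not tangent to $S$ at $s$. Choosing $A$ with $Av=(0,1)^T$, we may assume that $\partial/\partial c\notin T_sS$. That is, $(a,b):S\to\mathbb C^2$ is an immersion.

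**Every surface is a Lagrangian locus.** Take $B=S$. Then $a,b$ are coordinates on $B$, and $c=c(a,b)$. For a function $h(a,b)$, put
$$x=h_a,\qquad y=h_b .$$
The first equation of (2) holds because $h_{ab}=h_{ba}$. The second reads
$$h_{aa}=c_a\,h_{bb}-c_b\,h_{ab}.$$
Let $h$ be the solution given by Fact B. Its initial values give $h_{bb}(0)=0$ and $h_{ab}(0)=1$. The Jacobian $h_{aa}h_{bb}-h_{ab}^2$ of $(x,y)$ therefore equals $-1$ at the origin, so $x,y$ are coordinates.

**Every null curve is a Lagrangian locus.** On $S$ we have $da\,dc=db^2$. If $da$ vanished on $T_sS$, so would $db$, contrary to the normalization. Hence $a$ is a coordinate on $S$, and
$$db=p\,da,\qquad dc=p^2\,da$$
for some function $p(a)$. Take $B=S\times(\mathbb C,0)$, with coordinates $(a,y)$ and its projection to $S$. Put
$$x=a-p(a)\,y .$$
Since $\partial x/\partial a=1$ at the origin, $x,y$ are coordinates. The left sides of (2) are $da\wedge(dx+p\,dy)$ and $p\,da\wedge(dx+p\,dy)$. Both vanish, because $dx+p\,dy=(1-p'y)\,da$.

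**A curve that is a Lagrangian locus is null.** Parametrize $S$ by $\gamma(t)$. The submersion $B\to S$ makes $t$ a function of $x,y$ with $dt\neq0$. Equations (2) say that
$$\gamma'(t)\begin{pmatrix}-t_y\\ t_x\end{pmatrix}=0 .$$
Since a submersion is open, $\det\gamma'=0$ along the whole germ $S$. ∎

Both substitutions are classical devices. A surface in $\mathcal H_2$ can be read as an equation $G(F_{xx},F_{xy},F_{yy})=0$ (see [T]), and $x=h_a,\ y=h_b$ is the hodograph–Legendre transformation that linearizes it. The formula $x=a-p(a)y$ is the solution of $a_y=p(a)a_x$ by characteristics. For both methods see [CH]. The idea of reducing (i) to a Cauchy problem is Hwang's.

## 4. Proofs of the standard facts

This section only makes the paper self-contained. The construction in the first proof is that of [DM]. The second proof is a form of the majorant method; compare the Banach space treatments in [W] and [C].

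**Proof of Fact A.** Let $z_1,\dots,z_n$ be the coordinates on $\mathbb C^n$. If (1) holds, then $\sum dz_j\wedge du_j$ is invariant under translation by the columns of $\Delta$ and of $\tau$. It descends to a Lagrangian structure.

Conversely, lift a Lagrangian structure to a form $\omega$ on $B\times\mathbb C^n$. It vanishes on the fibres, so
$$\omega=\sum dz_j\wedge\theta_j+\beta,$$
where the forms $\theta_j$ and $\beta$ contain no $dz_k$. The coefficients of $\theta_j$ are lattice-periodic in $z$, hence independent of $z$. Now $d\omega=0$ gives $\partial\beta/\partial z_j=d\theta_j$. The zero section is Lagrangian, so $\beta=\sum z_j\,d\theta_j$.

Invariance under $z_j\mapsto z_j+\delta_j$ forces $d\theta_j=0$. Thus $\theta_j=du_j$ for some functions $u_j$, and $\omega=\sum dz_j\wedge du_j$. The $u_j$ are coordinates because $\omega$ is nondegenerate. Invariance under translation by the columns of $\tau$ is (1). ∎

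**Proof of Fact B.** Fix $r>0$ such that the Taylor series of $P$ and $Q$ converge absolutely at $(r,r)$. For $0<\varepsilon\le1$, put
$$\Big\|\sum f_{ij}a^ib^j\Big\|=\sum|f_{ij}|\binom{i+j}{i}^{-1}\varepsilon^i r^{i+j}.$$
The series of finite norm form a Banach algebra, because $\binom{i+j}{i}\binom{k+l}{k}\le\binom{i+j+k+l}{i+k}$. They converge near $0$, because $\binom{i+j}{i}\le2^{i+j}$. The norms of $P$ and $Q$ are bounded independently of $\varepsilon$.

Let $I$ denote integration in $a$ from $0$, and let $T=I\partial_b=\partial_bI$. Then $T(a^i)=0$, and for $j\ge1$ the monomial
$$T(a^ib^j)=\tfrac{j}{i+1}\,a^{i+1}b^{j-1}$$
has norm $\varepsilon\|a^ib^j\|$. So $\|T\|\le\varepsilon$, and the operator $L=PT+QT^2$ has norm less than $1$ for small $\varepsilon$.

The geometric series $w=\sum_{k\ge0}L^k(P)$ then solves $w=P(1+Tw)+Q\,T^2w$. Put $h=ab+I^2w$. It has the required initial values, and it solves the equation because
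$$h_{aa}=w,\qquad h_{ab}=1+Tw,\qquad h_{bb}=T^2w.\qquad ∎$$

## 5. Dimension two is exceptional

A map $\tau:B\to\mathcal H_n$ satisfies the *infinitesimal cubic condition* of [DM, Theorem 1] if there are a frame $e_1,\dots,e_n$ of $TB$ and a family of cubic forms $C(\xi_1,\dots,\xi_n)$ over $B$ such that
$$d\tau(e_k)=\operatorname{Hess}_\xi(\partial C/\partial\xi_k)\qquad(k=1,\dots,n).$$
Hwang observes that, by the theorem, this condition characterizes Lagrangian loci for $n=2$. He asks whether it does so for $n>2$, and guesses that it does not [H, §1]. Condition (1) gives a quick confirmation.

**Proposition.** *For every $n\ge3$ there is a threefold germ $S\subset\mathcal H_n$ that is not a Lagrangian locus, although some submersion $B\to S$ satisfies the infinitesimal cubic condition.*

*Proof.* Let $S$ be parametrized near $p=q=r=0$ by
$$\tau=\sqrt{-1}\,I_n+\left[\begin{pmatrix}q^2&r&q\\ r&0&p\\ q&p&0\end{pmatrix}\oplus 0_{n-3}\right].$$
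On $B=S\times\mathbb C^{n-3}$, the infinitesimal cubic condition holds with
$$C=\xi_1\xi_2\xi_3+q\,\xi_1^2\xi_2,\qquad e_1=\partial_p+2q\,\partial_r,\quad e_2=\partial_q,\quad e_3=\partial_r,$$
and with $e_4,\dots,e_n$ the coordinate fields of $\mathbb C^{n-3}$.

Suppose that some submersion onto $S$ admits coordinates $u_1,\dots,u_n$ satisfying (1). Then $\partial\tau_{ij}/\partial u_k$ is symmetric in $i,j,k$. Writing $p_k=\partial p/\partial u_k$, and similarly for $q$ and $r$, we obtain
$$p_k=0\ \ (k\ge2),\qquad r_2=0,\qquad q_2=p_1,\qquad r_1=(q^2)_2 .$$
Hence $q_{22}=p_{12}=0$, and so
$$0=r_{12}=(q^2)_{22}=2q_2^2=2p_1^2 .$$
Thus $dp=0$, which is impossible for a submersion onto $S$. ∎
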